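\documentclass[12pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,booktabs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\DeclareMathOperator{\tr}{tr}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\dd}{\mathrm{d}}

\begin{document}

\centerline{\Large\bf Higgs Criticality with Arbitrary Fermions:}
\centerline{\Large\bf a sharper metastability bound and a mass limit}
\vspace{1cm}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
A low vacuum instability scale could explain why the Higgs boson is light. How heavy can the fermions that lower it be? This question has so far been answered one model at a time. We answer it for arbitrary mass and Yukawa matrices, keeping the full threshold dependence of the one-loop potential. We prove that the metastability bound holds for every renormalisable fermion sector. For new fermions that do not mix with the top quark, we show that a mass gap makes the bound strictly stronger, and that a near-critical Higgs potential puts an explicit upper limit on the gap. The coefficients in both results are asymptotically optimal. A custodial singlet-doublet model nearly saturates them. It reaches a critical Higgs mass of about $320$~GeV with fermions at $1$~TeV, and shows that the natural parameter space also contains multi-TeV fermions with very small indirect effects.
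\end{abstract}

\section{Motivation}

\subsection{Testing Higgs criticality beyond individual models}

If the Higgs quartic coupling turns negative at a scale $\mu_I$, an electroweak (EW) vacuum exists only for a sufficiently small Higgs mass parameter. Writing the quadratic term as $-\frac12m^2H^\dagger H$, the leading-logarithmic potential gives the \textit{metastability bound}~\cite{Buttazzo},
\begin{equation}\label{eq:old}
m^2\lesssim e^{-3/2}\,|\beta_\lambda|\,\mu_I^2 .
\end{equation}
Several mechanisms of vacuum selection turn this inequality into an explanation of the EW hierarchy~\cite{SOL,KS,BIS}, provided that new physics brings $\mu_I$ far below its Standard Model (SM) value. Detering, Enguita, Gavela, Steingasser and You~\cite{Report} argue that future facilities are likely to cover the whole natural parameter space of such new physics. Their evidence consists of three examples: an axion-like particle (ALP)~\cite{DY}, heavy neutral leptons (HNLs) in the Majoron model~\cite{EGS}, and singlet-doublet fermions~\cite{BIS}. Chains of vector-like fermions have since been added to the list~\cite{Chains}. The related link between Higgs coupling deviations and vacuum instability was studied for specific representations in Ref.~\cite{Blum}.

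In the region of interest $\mu_I$ is close to the new masses, where the logarithmic approximation behind Eq.~\eqref{eq:old} fails. The closest work to ours is that of Fitzpatrick and Steingasser~\cite{FS}. They formulate the criticality condition for a general potential and evaluate it for spectra of the form $m_k^2=M_k^2+\gamma_kh^2$. For a Dirac singlet they find that the threshold can lower the critical mass considerably, even below the fermion mass.

General fermion spectra are not of this form. Already in the singlet-doublet model the masses solve a cubic equation, and they can decrease with the Higgs field or pass through zero. Here we derive inequalities that require no diagonalisation and hold for all such spectra.

\subsection{Sharpened bound and mass limit}\label{sec:results}

Let $H=(0,h/\sqrt2)^T$ and $x=h^2$, with primes denoting $\dd/\dd x$. We use the one-loop potential~\cite{CW} at leading order in the counting $\lambda\sim\hbar$~\cite{AFS}, as in Ref.~\cite{DY}. Higgs and Goldstone loops, wave-function renormalisation and the running of the Yukawa couplings are then of higher order. All inequalities below are exact statements about this potential.

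Following Ref.~\cite{FS}, we absorb the whole quadratic term into $m^2=-4V'(0)$ and write
\begin{equation}\label{eq:def}
V=V(0)-\tfrac14m^2x+\tfrac14\lambda_{\rm eff}(x)\,x^2,\qquad
F(x)\equiv(x^2\lambda_{\rm eff})' .
\end{equation}
Non-trivial stationary points solve $m^2=F(x)$. As usual, we take $m^2>0$, a vacuum at $h=v<\mu_I$, and $\lambda_{\rm eff}$ positive below its first zero $x=\mu_I^2$. The critical mass and the distance from criticality are
\begin{equation}
m_{\rm crit}^2\equiv\max_{0\le x\le\mu_I^2}F(x),\qquad
\delta m^2\equiv m_{\rm crit}^2-m^2 .
\end{equation}
The measured Higgs mass fixes $F'(v^2)=m_h^2/v^2\equiv2\lambda_0$.

Our central object is the \textit{destabilisation rate} $w\equiv-F''=-4V'''$, which does not depend on the counterterms. It splits as
\begin{equation}\label{eq:w}
w(x)=\frac{b_0}{x}+w_F(x),\qquad
b_0=\frac{6y_t^4-\frac38\left[2g^4+(g^2+g'^2)^2\right]}{16\pi^2},
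\end{equation}
where $w_F$ comes from the new fermions and any SM fermions that they couple to. We neglect the SM Yukawa couplings other than $y_t$ and, unless stated otherwise, mixing with the top quark.

Gauge-invariant masses cannot connect half-integer with integer weak isospin, whereas Yukawa couplings to $H$ always do. The most general renormalisable Weyl mass matrix is therefore
\begin{equation}\label{eq:mass}
M(h)=\begin{pmatrix}m_D&hY/\sqrt2\\ hY^T/\sqrt2&m_S\end{pmatrix},
\end{equation}
where $D$ and $S$ label half-integer and integer isospin. The blocks are complex matrices of any size, with colour and isospin components counted separately. Let $y_1,\dots,y_N$ be the non-zero singular values of $Y$, and let $y$ be the largest. Let $M_D$ and $M_S$ be the smallest singular values of $m_D$ and $m_S$. We define
\begin{equation}\label{eq:params}
b=\frac{1}{8\pi^2}\sum_jy_j^4,\qquad
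\bar M=\frac{M_D+M_S}{2},\qquad
f^2=\frac{2\bar M^2}{y^2}\,\frac{\sum_jy_j^4}{Ny^4}.
\end{equation}
Above all thresholds, $|\beta_\lambda|=b_0+b$. We establish three results.

\begin{itemize}
\item[i)] \textit{At every field value, the destabilisation rate obeys}
\begin{equation}\label{eq:rate}
w_F(x)\le\min\left\{\frac bx,\ \frac{Ny^6}{16\pi^2\bar M^2}\right\}=\frac{b}{\max(x,f^2)} .
\end{equation}

\item[ii)] \textit{The metastability bound holds in the stronger form}
\begin{equation}\label{eq:new}
m^2\le m_{\rm crit}^2\le\left[e^{-3/2}\,b_0+\Phi\!\left(f^2/\mu_I^2\right)b\right]\mu_I^2 .
\end{equation}
The function $\Phi$ is given in Eq.~\eqref{eq:Phi}. It decreases strictly from $\Phi(0)=e^{-3/2}$, and $\Phi(\tau)=1/(18\tau)$ for $\tau\ge1$. Relative to Eq.~\eqref{eq:old}, the new-physics term is thus four times smaller at $\mu_I=f$, and is power suppressed below that.

\item[iii)] \textit{Near-criticality limits the fermion masses,}
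\begin{equation}\label{eq:limit}
\frac{M_D+M_S}{2}\le\sqrt N\,y^3\,G(\delta m).
\end{equation}
The function $G$ is model independent and is given in Eq.~\eqref{eq:G}. For example, $G(500~\text{GeV})\simeq314$~GeV.
\end{itemize}

One of $M_D$ and $M_S$ may vanish, as it does for HNLs. Sectors with light states in both blocks are treated at the end of Sec.~\ref{sec:gap}. If $M(h)$ splits into independent sectors, Eq.~\eqref{eq:rate} applies to each of them, so that spectator fields can be dropped.

\section{Limits on fermionic destabilisation}

The two entries in Eq.~\eqref{eq:rate} have different origins, and we derive them in turn. Both arguments use the Hermitian matrix $\left(\begin{smallmatrix}0&M\\M^\dagger&0\end{smallmatrix}\right)$, whose eigenvalues are plus and minus the fermion masses. After reordering its rows and columns, it reads
\begin{equation}\label{eq:herm}
\cM(h)=A+hB=\begin{pmatrix}A_D&hC\\hC^\dagger&A_S\end{pmatrix},\qquad
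C=\frac1{\sqrt2}\begin{pmatrix}0&Y\\Y^*&0\end{pmatrix}.
\end{equation}
Here $A_D^2\ge M_D^2$ and $A_S^2\ge M_S^2$. The matrix $C$ has rank $2N$ and norm $\hat y=y/\sqrt2$, and $\tr B^4=\sum_jy_j^4$. The spectrum is even in $h$, since conjugation by $\mathrm{diag}(1,-1)$ reverses the sign of $B$. Up to a quadratic polynomial in $x$, which drops out of $w_F$, the fermionic potential is
\begin{equation}\label{eq:VF}
V_F=-\frac1{32\pi^2}\tr\varphi(\cM),\qquad \varphi(t)=t^4\ln|t| .
\end{equation}

\subsection{Thresholds cannot outrun the beta function}\label{sec:speed}

The difficulty is that $A$ and $B$ do not commute. It is removed by a theorem of Hein\"avaara (Theorem~1.4 of Ref.~\cite{Heinavaara}). For any Hermitian matrices $A$ and $B$ there is a \textit{positive} measure $\nu$ on $\mathbb R^2$ such that
\begin{equation}\label{eq:tjsm}
\tr\widetilde\phi(r_1A+r_2B)=\int\phi(r_1\alpha+r_2\gamma)\,\dd\nu(\alpha,\gamma),\qquad
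\widetilde\phi(t)=\int_0^1\frac{1-u}{u}\,\phi(ut)\,\dd u ,
\end{equation}
for all real $r_1,r_2$ and all measurable $\phi$ with $\phi(t)/t$ locally integrable.

For $\phi=|t|^n$ one has $\widetilde\phi=|t|^n/[n(n+1)]$. All moments of $\nu$ of positive order are therefore finite, and $20\int\gamma^4\dd\nu=\tr B^4$. For $\phi=\varphi$ one finds $\widetilde\phi=\varphi/20-9t^4/400$. Using evenness in $h$, we obtain
\begin{equation}\label{eq:super}
\tr\varphi(\cM)=10\int\left[\varphi(\alpha+\gamma h)+\varphi(\alpha-\gamma h)\right]\dd\nu+\frac9{20}\tr\cM^4 .
\end{equation}
The last term is again quadratic in $x$. Every fermion sector thus acts as a positive superposition of unmixed pairs with masses $|\alpha\pm\gamma h|$.

The function $\varphi$ is three times continuously differentiable, and the finite moments allow us to differentiate under the integral. For $t=h+s$,
\begin{equation}
8h^5\partial_x^3\varphi(t)=\left(h^2\partial_h^3-3h\partial_h^2+3\partial_h\right)\varphi(t)
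=12s(s^2-h^2)\ln|t|+26h^2t-21ht^2+3t^3 .
\end{equation}
We add the same expression with $s\to-s$ and set $s=|\alpha/\gamma|$. Points with $\gamma=0$ do not contribute. The result is the spectral representation
\begin{equation}\label{eq:spectral}
x\,w_F(x)=\frac{20}{8\pi^2}\int\gamma^4\,k\!\left(\frac sh\right)\dd\nu,\qquad
k(\sigma)=1-\frac32\sigma^2-\frac34\sigma(1-\sigma^2)\ln\left|\frac{1+\sigma}{1-\sigma}\right| .
\end{equation}
For $0\le\sigma\le1$ it is manifest that $k\le1$. For $\sigma>1$, expanding the logarithm gives
\begin{equation}
k(\sigma)=-3\sum_{n\ge1}\frac{\sigma^{-2n}}{(2n+1)(2n+3)}<0 .
\end{equation}
Positivity of $\nu$ now yields $xw_F\le\tr B^4/8\pi^2=b$, which is the first entry of Eq.~\eqref{eq:rate}. Massless fermions saturate it. Since $k$ is bounded and continuous, we also learn that $w$ is continuous for $x>0$ and is $\mathcal O(1/x)$ at the origin.

\subsection{Suppression by the mass gap}\label{sec:gap}

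For the second entry we use the momentum representation
\begin{equation}
V_F=-\frac1{8\pi^2}\int_0^\infty p^3\,\dd p\,\ln\left|\det(ip+\cM)\right| ,
\end{equation}
whose divergences are quadratic in $x$. The determinant equals
\[
\det(ip+A_D)\,\det\!\left[ip+A_S-xC^\dagger(ip+A_D)^{-1}C\right],
\]
a polynomial in $x$ of degree at most $2N$. In terms of its complex zeros $x_j(p)$,
\begin{equation}\label{eq:zeros}
w_F(x)=\frac1{\pi^2}\int_0^\infty p^3\,\dd p\,\sum_j{\rm Re}\,\frac1{[x-x_j(p)]^3}.
\end{equation}
It is therefore enough to show that the zeros stay away from the positive real axis. The estimate that follows also makes the integral converge locally uniformly for $x>0$, which justifies the differentiation.

Fix $p>0$ and a zero $x_j=\zeta^2$. Neither block of a null vector of $ip+\cM(\zeta)$ can vanish, because $ip+A$ is invertible. We write this vector as $(e_D,re_S)$, with unit vectors $e_D,e_S$ and complex $r$. We choose the phase of $e_S$ such that $c\equiv e_D^\dagger Ce_S\ge0$. With $z_D=-\hat y\zeta r$ and $z_S=-\hat y\zeta/r$, the null vector equations become
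\begin{equation}\label{eq:null}
(ip+A_D)e_D=z_D\frac{Ce_S}{\hat y},\qquad
(ip+A_S)e_S=z_S\frac{C^\dagger e_D}{\hat y},\qquad
z_Dz_S=\hat y^2x_j .
\end{equation}
Taking norms, and then the imaginary parts of the products with $e_D^\dagger$ and $e_S^\dagger$, we find
\begin{equation}\label{eq:lens}
|z_i|^2\ge p^2+M_i^2,\qquad
{\rm Im}\,z_D={\rm Im}\,z_S=\frac{p\hat y}{c}\equiv q\ge p ,
\end{equation}
for $i=D,S$.

Define $a_i=(|z_i|^2-p^2)^{1/2}\ge M_i$, so that $|{\rm Re}\,z_i|\le a_i$. The number $(a_D+ip)(a_S+ip)$ has the same modulus as $z_Dz_S$, and its real part is at least as large. It is therefore at least as close to the positive number $\xi=\hat y^2x$. Hence
\begin{equation}\label{eq:dist}
\hat y^4|x-x_j|^2\ge p^4+p^2(a_D^2+a_S^2+2\xi)+(a_Da_S-\xi)^2\ge p^4+2Pp^2+R^2,
\end{equation}
where
\begin{equation}
P=\tfrac12(M_D^2+M_S^2)+\xi,\qquad R=\max(M_DM_S-\xi,\,0).
\end{equation}
We insert this into Eq.~\eqref{eq:zeros} and use
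\[
\int_0^\infty\frac{p^3\,\dd p}{(p^4+2Pp^2+R^2)^{3/2}}=\frac1{2(P+R)} .
\]
Since $P+R\ge\frac12(M_D+M_S)^2$ for every $\xi$, we arrive at
\begin{equation}\label{eq:gap}
|w_F(x)|\le\frac{Ny^6}{8\pi^2(P+R)}\le\frac{Ny^6}{16\pi^2\bar M^2}.
\end{equation}
This completes the proof of Eq.~\eqref{eq:rate}. At $x\to0$, Eq.~\eqref{eq:gap} bounds the coefficient of the operator $(H^\dagger H)^3$. The same bound persists at all field values, including those at which a fermion becomes massless and the operator expansion breaks down.

Finally, suppose that both blocks contain light states, such as SM leptons of both chiralities. Assume that these have no Yukawa couplings among themselves, and that all other gauge-invariant masses are at least $M_0$. Let $n_D$ and $n_S$ be the squared norms of the heavy components of $e_D$ and $e_S$, and let $n=n_D+n_S$. The light-light block of $C$ vanishes, so $c\le\hat y(\sqrt{n_D}+\sqrt{n_S})\le\hat y\sqrt{2n}$, that is, $nq^2\ge p^2/2$. Eq.~\eqref{eq:null} also gives $|z_i|^2\ge p^2+n_iM_0^2$. Writing $z_i=\alpha_i+iq$, we have
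\begin{equation}
|z_Dz_S-\xi|^2\ge q^4+q^2(\alpha_D^2+\alpha_S^2)\ge\tfrac12q^2\left(|z_D|^2+|z_S|^2\right)\ge p^4+\tfrac14M_0^2p^2 .
\end{equation}
This is Eq.~\eqref{eq:dist} with $P=M_0^2/8$ and $R=0$. \textit{All three results therefore hold for such sectors with $\bar M$ replaced by $M_0/4$.} We do not claim that this factor is optimal.

\section{Bounds on the critical Higgs mass}

From here on, the only dynamical input is
\begin{equation}\label{eq:wbar}
w(x)\le\bar w(x)\equiv\frac{b_0}x+\frac b{\max(x,f^2)} .
\end{equation}
At fixed instability scale this inequality bounds $m_{\rm crit}$ from above. At fixed Higgs mass it bounds $m_{\rm crit}$ from below.

\subsection{Metastability bound across thresholds}

We use units in which $\mu_I=1$. Eq.~\eqref{eq:def} implies $F(0)=0$ and $\int_0^1F\,\dd x=0$. The solution of $F''=-w$ with these two conditions is
\begin{equation}\label{eq:green}
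F(x)=\int_0^1K(x,t)\,w(t)\,\dd t,\qquad
K(x,t)=\begin{cases}t\,(1-2x+xt),&t\le x,\\ x\,(1-t)^2,&t\ge x.\end{cases}
\end{equation}
Let $\bar F$ be the same integral with $\bar w$ in place of $w$. We claim that $m_{\rm crit}^2\le\max\bar F$.

The maximum of $F$ lies at an interior point $x_m$, because $F(1)\le0$ and $F$ is positive somewhere. If $x_m\le1/2$, then $K(x_m,t)\ge0$, and so $F(x_m)\le\bar F(x_m)$.

If $x_m>1/2$, we use $F'(x_m)=0$ and the fact that $\bar w$ does not increase. For $t\ge x_m$ they give $F(t)\ge F(x_m)-\frac12\bar w(\frac12)(t-x_m)^2$. On the other hand, $\int_{x_m}^1F\,\dd t=-x_m^2\lambda_{\rm eff}(x_m)\le0$. It follows that
\begin{equation}
F(x_m)\le\tfrac16\bar w(\tfrac12)(1-x_m)^2\le\tfrac1{24}\bar w(\tfrac12)
=\bar w(\tfrac12)\int_0^{1/2}K(\tfrac13,t)\,\dd t\le\bar F(\tfrac13),
\end{equation}
which proves the claim.

It remains to maximise the two terms of $\bar F$, which we do separately. The SM term is $-b_0x(\ln x+\frac12)$, with maximum $e^{-3/2}b_0$. With $\tau=f^2/\mu_I^2$, the fermionic term vanishes at the origin and has derivative $b\,[L-\int_0^x\dd t/\max(t,\tau)]$, where
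\begin{equation}
L(\tau)=\int_0^1\frac{(1-t)^2\,\dd t}{\max(t,\tau)}=
\begin{cases}-\ln\tau-\frac12+\tau-\frac16\tau^2,&\tau\le1,\\ 1/(3\tau),&\tau\ge1.\end{cases}
\end{equation}
This derivative vanishes at $x=\tau L$ if $L\le1$, and at $x=\tau e^{L-1}$ otherwise. The maximum is $b\,\Phi(\tau)$, with
\begin{equation}\label{eq:Phi}
\Phi(\tau)=\begin{cases}\tau\left(e^{L-1}-\frac12\right),&L(\tau)\ge1,\\ \frac12\tau L^2,&L(\tau)\le1.\end{cases}
\end{equation}
This proves Eq.~\eqref{eq:new}. The maximum always lies at $x\le1/3$, where $K>0$ for $0<t<1$, so $\Phi$ decreases strictly with $\tau$.

Two further consequences need only Sec.~\ref{sec:speed}. First, that argument applies equally when the top quark is included in $M(h)$, and gives $w\le|\beta_\lambda|/x$. \textit{Eq.~\eqref{eq:old} is thus an exact inequality for every renormalisable fermion sector, including those with top mixing,} if $\beta_\lambda$ is evaluated above all thresholds.

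Second, let $F_0$ belong to the theory with the same dimensionless couplings but $m_D=m_S=0$. Its instability scale is the reference field $h_I$ of Ref.~\cite{FS}. The difference $F'-F_0'$ has derivative $b/x-w_F\ge0$. It depends on the masses only through $A/h$ and vanishes as $h\to\infty$. Hence $F'\le F_0'$, and integrating from the origin gives $F\le F_0$ and $\mu_I\le h_I$. \textit{At fixed couplings, gauge-invariant fermion masses can never raise the critical Higgs mass.} This extends the observation made for a single species in Ref.~\cite{FS} to arbitrary mass matrices.

\subsection{Upper limit on the fermion masses}

We now integrate Eq.~\eqref{eq:wbar} upwards from the EW vacuum, which gives $F'(x)\ge2\lambda_0-\int_{v^2}^x\bar w\,\dd t$. Let $x_*$ be the zero of the right-hand side. As $m^2$ is raised, the EW minimum survives at least until it reaches $x_*$. In particular $x_*<\mu_I^2$, because $F>0$ on $[v^2,x_*]$. A second integration yields
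\begin{equation}\label{eq:floor}
\delta m^2\ge\int_{v^2}^{x_*}(t-v^2)\,\bar w(t)\,\dd t,\qquad
\int_{v^2}^{x_*}\bar w(t)\,\dd t=2\lambda_0 .
\end{equation}
No choice of representations, textures or phases can bring the vacuum closer to criticality than this.

The derivation holds for any positive upper bound on $w$. A simple formula results from the weaker choice $b_0/x+w_0$, with $w_0=Ny^6/(16\pi^2\bar M^2)$. Setting $X=x_*/v^2$, we obtain
\begin{align}
w_0v^2&=\frac{2\lambda_0-b_0\ln X}{X-1},\label{eq:w0}\\
\frac{\delta m^2}{v^2}&\ge d(X)\equiv b_0(X-1-\ln X)+\tfrac12(X-1)(2\lambda_0-b_0\ln X).
\end{align}
On the range $1<X<e^{2\lambda_0/b_0}$, the function $d$ increases and the right-hand side of Eq.~\eqref{eq:w0} decreases. An upper bound on $\delta m$ is therefore a lower bound on $w_0$. This proves Eq.~\eqref{eq:limit}, with
\begin{equation}\label{eq:G}
G(\delta m)=\frac v{4\pi}\sqrt{\frac{X-1}{2\lambda_0-b_0\ln X}}\qquad\text{at}\qquad d(X)=\frac{\delta m^2}{v^2}.
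\end{equation}

For numerical values we take $v=246.2$~GeV, $m_h=125.2$~GeV, $y_t=0.937$, $g=0.648$ and $g'=0.358$. Then $2\lambda_0=0.2586$ and $b_0=0.0277$, and $G$ is finite for $\delta m\lesssim4$~TeV. Table~\ref{tab:limit} lists some values.

\begin{table}[t]
\centering
\begin{tabular}{ccccccc}
\toprule
&&&\multicolumn{2}{c}{$y=2$}&\multicolumn{2}{c}{$y=3$}\\
$\delta m$&$X$&$G$&limit&model&limit&model\\
\midrule
0.25&9.72&0.131&1.05&0.81&3.5&3.4\\
0.5&41.0&0.314&2.5&2.2&8.5&8.3\\
1&200&0.83&6.6&6.0&22.3&21.9\\
\bottomrule
\end{tabular}
\caption{\it The upper limit on $\bar M$ from Eq.~\eqref{eq:limit} for $N=1$, and the mass at which the model of Sec.~\ref{sec:SD} has the same $\delta m$. All masses are in TeV and at leading order.}
\label{tab:limit}
\end{table}

The limit has a direct collider interpretation. Every multiplet of half-integer isospin contains an electrically charged state. By Weyl's inequality, EW breaking shifts the masses in each charge sector by at most $yv/\sqrt2$. \textit{If $M_D>0$, there is consequently a new charged fermion with}
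\begin{equation}\label{eq:charged}
m_\pm\le2\sqrt N\,y^3\,G(\delta m)-M_S+\frac{yv}{\sqrt2}.
\end{equation}
It is pair produced through its gauge couplings, whatever the rest of the model may be.

\section{Models near the limits}

We now show that little room is left in these inequalities, and then discuss which scalars can be added without affecting them.

\subsection{Custodial singlet-doublet model}\label{sec:SD}

The singlet-doublet model has $N=1$, and our $y$ coincides with the coupling used in Refs.~\cite{Report,BIS}. We take its well-known custodial limit, in which the two Yukawa couplings have equal magnitude (see e.g.\ Ref.~\cite{Homiller}). We choose singlet and doublet masses of equal size $M$ and opposite sign. The neutral mass matrix is
\begin{equation}
\begin{pmatrix}0&M&yh/2\\M&0&yh/2\\yh/2&yh/2&-M\end{pmatrix}.
\end{equation}
The charged fermion and the antisymmetric combination of the neutral doublet components form a custodial triplet of mass $M$. The symmetric combination mixes with the singlet, giving two Majorana states of squared mass $M^2+y^2x/2$. Thus $\bar M=M$, $f^2=2M^2/y^2$, and
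\begin{equation}\label{eq:wmodel}
w_F(x)=\frac b{x+f^2}.
\end{equation}

This rate approaches Eq.~\eqref{eq:rate} both for $x\ll f^2$ and for $x\gg f^2$, and is never less than half of it. The same is true of $N$ copies of the model. Neither coefficient in Eq.~\eqref{eq:rate} can therefore be reduced. By Eq.~\eqref{eq:green}, for $b_0=0$ the model also saturates Eq.~\eqref{eq:new} in both limits of $f/\mu_I$, and stays within a factor of two of it in between.

The potential is the same as that of the Dirac singlet in Ref.~\cite{FS}, and so is its critical point $x_c$. In our variables,
\begin{align}
2\lambda_0&=b_0\ln\frac{x_c}{v^2}+b\ln\frac{x_c+f^2}{v^2+f^2},\\
\delta m^2&=(b_0+b)(x_c-v^2)-b_0v^2\ln\frac{x_c}{v^2}-b\,(v^2+f^2)\ln\frac{x_c+f^2}{v^2+f^2},\\
m^2&=(2\lambda_0+b_0+b)\,v^2-bf^2\ln\left(1+\frac{v^2}{f^2}\right).
\end{align}
These equations give the ``model'' columns of Table~\ref{tab:limit}. They lie within $25\%$ of the general limit for $y=2$, and within $5\%$ for $y=3$. At fixed $\delta m$ the ratio tends to one for $b\gg\lambda_0$, since then $x_c\ll f^2$.

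Unlike an HNL, these fermions do not mix with neutrinos, and they affect precision observables only through loops. Custodial symmetry sets the oblique parameter $T$ to zero at one loop. For $S$, let $\epsilon=v^2/f^2$. The neutral doublet current connects the antisymmetric state with the symmetric one, whose propagator has $M$ in the numerator and $M^2(1+\epsilon)$ in the denominator. The vector-current vacuum polarisation of Ref.~\cite{PT} then has the slope
\begin{equation}
\left.\frac{\dd\Pi_\epsilon}{\dd q^2}\right|_{q^2=0}=-\frac1{2\pi^2}\int_0^1\dd u\,u(1-u)\left[\ln\frac{\Lambda^2}{M^2(1+u\epsilon)}-\frac{u\epsilon}{2(1+u\epsilon)}\right],
\end{equation}
where $\Lambda$ is a regulator and $q$ is now the external momentum. The charged fermion gives the same expression at $\epsilon=0$. With $\Pi_{33}=\frac14(\Pi_0+\Pi_\epsilon)$ and $\Pi_{3Q}=\frac12\Pi_0$, we find
\begin{equation}
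S=\frac2\pi\int_0^1\dd u\,u(1-u)\left[\ln(1+u\epsilon)+\frac{u\epsilon}{2(1+u\epsilon)}\right]\le\frac\epsilon{4\pi}.
\end{equation}
The shift in the zero-momentum trilinear Higgs coupling follows from $\partial_h^3V=12hV''+8h^3V'''$. In units of the tree-level SM coupling it is
\begin{equation}
\delta\kappa_\lambda=-\frac{v^2w_F(v^2)}{3\lambda_0}=-\frac b{3\lambda_0}\,\frac\epsilon{1+\epsilon}.
\end{equation}

For $y=2$ and $M=1$~TeV we find $x_c\simeq14.7\,v^2$ and
\begin{equation}
m_{\rm crit}\simeq320~\text{GeV},\qquad S<0.01,\qquad T=0,\qquad \delta\kappa_\lambda\simeq-6\% .
\end{equation}
All new states are colourless, and none is lighter than $1$~TeV. An HNL with the same potential would need a squared mixing angle of $0.11$, which is excluded~\cite{BIS}. For orientation, Ref.~\cite{BIS} reaches $m_{\rm crit}\sim700$~GeV at $y=2$, with other mass and Yukawa ratios. That calculation is renormalisation-group improved and treats the threshold by matching, so the two numbers are not obtained in the same approximation.

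The model also marks the limits of testability. For $y=2$ and $M=6$~TeV it has $\delta m\simeq1$~TeV and $m_{\rm crit}^2/m^2\simeq60$. This lies inside the two orders of magnitude that Ref.~\cite{DY} regards as natural. Yet the fermions cannot be pair produced at a $10$~TeV lepton collider, while $S<3\times10^{-4}$ and $|\delta\kappa_\lambda|<0.2\%$.

This mass is sensitive to our fixed-order treatment, which overestimates the SM running at large field values. Switching that running off altogether gives $M\simeq2.7$~TeV for the same $\delta m$, with $S\lesssim1.3\times10^{-3}$ and $|\delta\kappa_\lambda|<1\%$. Higher orders in $y$ can also be important~\cite{FS}. The $y=3$ columns of Table~\ref{tab:limit} mainly illustrate the approach to saturation.

Like the singlet-doublet benchmarks of Ref.~\cite{Report}, this model needs additional bosons to make the vacuum long lived. We have not constructed that sector, and it may have signals of its own.

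\subsection{Additional scalars}

Consider first scalars without expectation values and with squared mass matrix $M_B^2+x\kappa$, where $M_B^2$ and $\kappa$ are positive semidefinite. They contribute
\begin{equation}
w_B=-4\int\frac{\dd^4p}{(2\pi)^4}\tr\left[\left(\kappa^{1/2}(p^2+M_B^2+x\kappa)^{-1}\kappa^{1/2}\right)^3\right]\le0 .
\end{equation}
Eq.~\eqref{eq:wbar} is preserved. Stabilising fields of this kind therefore leave Eqs.~\eqref{eq:new} and~\eqref{eq:limit} valid.

Consider next singlets with a quadratic potential and a linear coupling to $H^\dagger H$, such as the ALP of Ref.~\cite{DY}, and with no couplings to the new fermions. Minimising over them adds a quadratic polynomial in $x$ and leaves $w$ unchanged. Our results then apply to the potential along the resulting valley. Its curvature at the vacuum is the inverse of the $hh$ element of the inverse scalar mass matrix. For one singlet of mass $m_a$ and mixing angle $\theta$, the only change in Eq.~\eqref{eq:G} is thus
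\begin{equation}
2\lambda_0=\frac{m_h^2}{v^2}\left(\cos^2\theta+\frac{m_h^2}{m_a^2}\sin^2\theta\right)^{-1}.
\end{equation}

In summary, within this class of theories a near-critical Higgs potential requires either fermions obeying approximately the limits of Table~\ref{tab:limit}, or a light scalar for which $\sin^2\theta$ is not small compared with $m_a^2/m_h^2$.

\section{Conclusion}

At one loop, the rate at which fermions destabilise the Higgs potential is limited both by their beta function and by their mass gap. We have derived these limits for arbitrary mass and Yukawa matrices. They make the metastability bound an exact inequality across thresholds and strengthen it to Eq.~\eqref{eq:new}. They also replace model-by-model scans with the single mass limit in Eq.~\eqref{eq:limit}.

The outlook for colliders depends on how much residual hierarchy is tolerated. For a singlet-doublet sector with $y\le2$ and $\delta m\le500$~GeV, the charged fermion must lie below about $5$~TeV, for every choice of mass ratio, Yukawa ratio and phase. Towards the edge of the natural region, the custodial model shows that the fermions can be heavy and almost invisible in the precision observables that we have computed. Covering that region may then depend on finding the sector that stabilises the vacuum.

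Our mass limit is a leading-order result. It does not include large mixing with the top quark, scalars that generate $(H^\dagger H)^3$ at tree level, or the dependence of the fermion masses on additional scalars such as the radial mode of the Majoron model. Extending it to these cases, and combining it with the vacuum lifetime to bound the stabilising sector, are the natural next steps.

\end{document}
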